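# Large Moments and the Curie Law in Unsevered Doped Spin-1/2 Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-leg spin-1/2 Heisenberg ladder with a concentration $x$ of vacancies, kept connected by random residual bonds $e^{-\zeta}$ with ${\rm Prob}(\zeta>t)\propto t^{-a}$. The disorder is fixed, and the infinite-length limit precedes $T\to0$. For every $x$ and all leg and rung couplings, we prove that the susceptibility exceeds the law $1/T\ln^2T$ of the random-mass fermion theory by a diverging factor if $a<4$. For $a<1$ it is bounded below by a Curie law. For $a\le1/50$ we prove that $T\chi$ tends to $x(1-x)/12$ per site, and we obtain the entropy and the magnetic equation of state in closed form. The proofs concern the interacting lattice Hamiltonian itself.

## I. Introduction

A nonmagnetic impurity in a gapped ladder releases a spin 1/2, and these spins control the low-temperature response. Two incompatible pictures of their collective behavior have been proposed.

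Gogolin, Nersesyan, Tsvelik and Yu [1] represented the impurities by kinks in the mass of free Majorana fermions. They obtained $\chi\propto1/T\ln^2T$, and argued that this also describes dilute vacancies, which should not be thought of as severing the chains.

Sigrist and Furusaki [2] noted that the ground-state spin of a segment, fixed by the Lieb–Mattis theorem [3], performs a random walk. They predicted a Curie constant of 1/12 per impurity. This picture is supported by real-space renormalization [4,5] and by simulations [6,7]. The renormalization scheme is not exact, however, and even the ground state of the underlying random-sign chain is still debated [8,9].

If the ladder falls apart into finite fragments, a Curie law follows at once from [3]. For an infinite connected ladder three questions remain. Do ever longer segments lock into single spins? At what temperature do they lock? Can neighboring spins cancel each other? We know of no published rigorous answer.

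Here we answer them for broadly distributed residual bonds. Section II defines the model and states the results. Section III bounds the gap and local moments of a finite piece, and Section IV iterates these bounds. The thermodynamics is derived in Section V. Section VI describes what remains open.

## II. Vacancies in a connected ladder

Delete each site independently with probability $x\in(0,1)$. The remaining spins form fragments that follow one another along the ladder. Label the sublattices by $\epsilon_i=\pm1$.

We join each fragment to the next by one *link*, running from its last rung to the first rung of its successor. If such a rung carries two spins, the link ends on the one with $\epsilon=+1$. The Hamiltonian is

$$
H=-\sum_{b=(ij)}K_b\,\epsilon_i\epsilon_j\,{\bf S}_i\cdot{\bf S}_j ,\qquad 0<K_b\le1, \tag{1}
$$

and a magnetic field adds $-hS^z$. The system is connected and unfrustrated, and each site has at most three bonds.

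On legs and rungs, $K_b=J$ and $J_\perp$. On links, $K_b=e^{-\zeta}$. The $\zeta\ge0$ are independent of each other and of the vacancies, with

$$
p(t)={\rm Prob}(\zeta>t)=(t_0/t)^a\qquad (t\ge t_1\ge t_0). \tag{2}
$$

The law below $t_1$ is arbitrary. We call a link *weak* if $\zeta>t_1$. Weak links may be arbitrarily rare.

Call $Q=\frac12\sum\epsilon_i$ the *charge* of a set of spins. Rung charges are independent and symmetric. Their variance, and the number of fragments per rung, are

$$
\sigma^2=x(1-x)/2,\qquad \nu=x^2(1-x)(3-x).
$$

The fragments form a stationary sequence, since a translation by one rung combined with exchange of the legs preserves the sublattices. Let $Q_n$ and $N_n$ be the charge and size of $n$ consecutive fragments. Then $Q_n$ is a sum of independent rung charges, stopped after about $n/\nu$ rungs. Anscombe's theorem and Burkholder's inequality give

$$
Q_n/\sqrt n\Rightarrow{\cal N}(0,\sigma^2/\nu),\qquad {\sf E}\,Q_n^{2k}+{\sf E}\,N_n^k\le C_kn^k , \tag{3}
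$$

where ${\sf E}$ is the disorder average. Define

$$
\ell=\ln(1/T),\qquad \rho=\nu\,p(\ell),\qquad \bar S=\sigma/\sqrt{2\rho}.
$$

The susceptibility $\chi$, magnetization $M$ and entropy ${\cal S}$ are disorder averages per rung of the infinite ladder. The following statements hold as $T\to0$, for every thermodynamic limit point.

**(A)** For all $a>0$,

$$
T\chi\ge[1-o(1)]\,\sigma\sqrt{\rho/8}\;\propto\;\ell^{-a/2}. \tag{4}
$$

**(B)** For $a<1$,

$$
\liminf T\chi\ge\frac{\sigma^2}{3}\,\frac{4^{-a}}{\Gamma(1-a)^2\,\Gamma(1+2a)} . \tag{5}
$$

**(C)** For $a\le1/50$,

$$
T\chi\to\frac{\sigma^2}{3}=\frac{x(1-x)}6,\qquad {\cal S}\sim\frac{\rho}{2}\ln\frac1\rho . \tag{6}
$$

Moreover, at fixed $y=h\bar S/T>0$,

$$
\frac{M}{\rho\bar S}\to1-\frac1y+2\sum_{k\ge1}\frac1{(1+2ky)^2}. \tag{7}
$$

The proofs use only stationarity, (3), and the bounds on couplings and coordination. They therefore also cover the spin-1/2 chain with independent random signs and bond law (2). There $\nu=1$ and $\sigma^2=1/4$, so (6) gives $T\chi\to1/12$ per spin.

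## III. The ground multiplet of a finite piece

Consider a connected piece of $N$ spins at $h=0$. Rotate the spins with $\epsilon_i=-1$ by $\pi$ about the $z$ axis. Write $\omega$ for a configuration of the $S_i^z$, and $\omega^{ij}$ for the same configuration with sites $i$ and $j$ exchanged.

In this basis the off-diagonal elements of $H$ are $-K_b/2$. Each $S^z$ sector therefore has a unique ground state $\psi$, and it is positive. By the Lieb–Mattis theorem [3], the lowest level $E$ is a single multiplet of spin $S=|Q|$.

Let $\Delta$ be the gap above this multiplet, and let $m_i=|\langle S_i^z\rangle|$ in its state with $S^z=S$.

### A. States of different spin

The spectrum of $H$ has width at most $3N/2$. The eigenvalue equation and positivity then give, in every sector,

$$
\psi(\omega^b)\le(3N/K_b)\,\psi(\omega). \tag{8}
$$

Put $\Lambda=\prod_b(3N/K_b)$. Work in the sector $S^z=0$ or $1/2$, which meets every multiplet. For a real function $f$ define

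$$
{\cal E}_{ij}=\tfrac12\sum_\omega\psi(\omega)\psi(\omega^{ij})\,[f(\omega)-f(\omega^{ij})]^2 .
$$

The vector $\psi$ is an eigenvector of both $H$ and ${\bf S}^2$, and the off-diagonal elements of ${\bf S}^2$ are $\epsilon_i\epsilon_j$. Hence

$$
\langle f\psi|H-E|f\psi\rangle=\tfrac12\sum_bK_b{\cal E}_b,\qquad
\langle f\psi|{\bf S}^2-S(S+1)|f\psi\rangle=-\sum_{i<j}\epsilon_i\epsilon_j{\cal E}_{ij}. \tag{9}
$$

We compare these forms by the path method for Markov chains [10]. The exchange $(ij)$ is a product of at most $2N$ bond exchanges $b_1,b_2,\dots$, in which each bond occurs at most twice. Let $\omega_k$ be the configuration after $k$ steps. Applying (8) to every step except the $k$th gives

$$
\psi(\omega)\psi(\omega^{ij})\le\Lambda^2\frac{K_{b_k}}{3N}\,\psi(\omega_{k-1})\psi(\omega_k).
$$

The map $\omega\mapsto\omega_{k-1}$ is a bijection, so the Cauchy–Schwarz inequality yields ${\cal E}_{ij}\le\frac43\Lambda^2\sum_bK_b{\cal E}_b$. The second form in (9) is thus at most $\frac43N^2\Lambda^2$ times the first in modulus.

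Now take $f\psi$ to be an eigenvector of energy $E'$ and spin $S'$. Since $|S'(S'+1)-S(S+1)|\ge2|S'-S|$, we find

$$
E'-E\ge\delta\,|S'-S|,\qquad \delta=(N\Lambda)^{-2}. \tag{10}
$$

### B. The full gap and the local moments

To treat $S'=S$ we use Theorem 1 of Bravyi, Gosset, Liu and Wong [11]; a similar bound was found independently in [12]. With the axes relabeled, it concerns

$$
-\sum_{ij}\sum_{\alpha=x,y,z} J^\alpha_{ij}S_i^\alpha S_j^\alpha-\sum_i{\bf g}_i\cdot{\bf S}_i .
$$

If $J^x_{ij}\ge|J^y_{ij}|,|J^z_{ij}|$ and all $g_i^x\ge g>0$, the two lowest eigenvalues differ by at least $g$.

In our basis the theorem applies to

$$
H'=H-\tfrac12\delta S^z-g\sum_i\epsilon_iS_i^x,\qquad g=\delta/2N^2 .
$$

Measure energies from $E-\delta S/2$. Without the last term, (10) places every sector $S^z\ne S$ at or above $\delta/2$. The last term has norm $gN/2$ and no matrix elements within a sector.

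A unit vector whose component outside the sector $S^z=S$ has norm $r$ therefore has energy at least

$$
\delta r^2/4-gNr\ge-g^2N^2/\delta=-g/2 .
$$

Suppose $H$ has a second spin-$S$ multiplet at energy $E'$. The two highest-weight vectors then show that the second eigenvalue of $H'$ is at most $E'-E$. It follows that $E'-E\ge g/2$. Together with (10), this gives $\Delta\ge1/(4N^4\Lambda^2)$.

Next let $Q\neq0$. By the Wigner–Eckart theorem, $m_i$ is proportional to $\langle\psi_{S-1}|\epsilon_iS_i^-|\psi_S\rangle$, where the subscripts give $S^z$. This is a sum of products of two positive amplitudes.

Exchanging the ends of a bond $b=(ij)$ in both amplitudes and using (8), we get $m_j\ge(K_b/3N)^2m_i$. Since $\sum_im_i\ge S\ge1/2$, every moment is at least $1/(2N\Lambda^2)$.

Let $\Sigma$ be the sum of $\zeta$ over the weak links of the piece. We have shown that

$$
\Delta\ge e^{-2\Sigma-cN\ln2N},\qquad m_i\ge e^{-2\Sigma-cN\ln2N}\quad(\text{if }Q\ne0), \tag{11}
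$$

where $c$ depends only on $J$, $J_\perp$ and $t_1$.

### C. Joining two pieces

The bound (11) pays for every weak link. The following estimate allows us to pay only for the weakest.

Let two pieces with $N$ spins in total have gaps at least $\Delta_0$ and moments at least $m$. Assume that both charges and their sum are nonzero. If the pieces are joined by a bond

$$
K\le\Delta_0m^4/20N^2, \tag{12}
$$

then the combined piece satisfies

$$
\Delta\ge Km^2/N^2,\qquad m_i\ge m/4 . \tag{13}
$$

To prove this, let $P$ project on the product of the ground multiplets, of spins $S_1\ge S_2$, and set their energy to zero. The new bond $V$ has norm at most $K$. The Wigner–Eckart theorem gives $PVP=j\,{\bf S}_1\cdot{\bf S}_2$, with $16Km^2/N^2\le|j|\le2K$.

The lowest level $e$ of $PVP$ is a single multiplet, with projector $P_0$. Its spin is $S_1\pm S_2$, and its gap is at least $|j|$. The off-diagonal part of $V$ is bounded below by $-(2K^2/\Delta_0)P-(\Delta_0/2)(1-P)$. Therefore

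$$
H\ge e-2K^2/\Delta_0+|j|(1-P_0).
$$

The ground energy is at most $e$. A ground state thus has weight at most $2K^2/\Delta_0|j|\le m^2/160$ outside $P_0$. In particular, $P_0$ has the spin $S=|Q|\ne0$ of the true ground multiplet. The min–max principle now gives $\Delta\ge|j|/2$.

Within $P_0$ the moments are unchanged if $S=S_1+S_2$. If $S=S_1-S_2$, they are multiplied by at least $S/(S+1)\ge1/3$. Passing to the true ground state changes them by at most $m/\sqrt{160}<m/12$. This proves (13).

## IV. The hierarchy of weak links

Put $\ell'=\ell+\sqrt\ell$ and $p=p(\ell')$, so that $\nu p\sim\rho$. Call the links with $\zeta>\ell'$ *cuts*, and the pieces between them *clusters*.

The number $n$ of fragments in a cluster is geometric with mean $1/p$. By (3), the characteristic function of $Q/\bar S$ tends to $1/(1+k^2)$. Hence

$$
|Q|/\bar S\Rightarrow\text{the exponential law of mean }1, \tag{14}
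$$

with convergence of all moments. The moments of $pN$ also stay bounded.

Split a cluster at its largest $\zeta$, split each part in the same way, and continue. For a piece bounded by links exceeding $t$, the largest internal value is below $s\ge t_1$ with probability $p(t)/p(s)=(s/t)^a$. Given that it equals $s$, the link sequences on its two sides are independent and have the same law with $s$ in place of $t$.

The weak links can therefore be generated on an infinite binary tree. Give each vertex an independent variable $R$ with density $aR^{a-1}$ on $(0,1)$. The value $t_u$ of a vertex is $R_u$ times that of its parent, and the root has value $R\ell'$. The actual weak links are the vertices with $t_u>t_1$.

The piece whose weakest link is $u$ has $\Sigma\le t_uY_u$, where

$$
Y=1+R_1Y_1+R_2Y_2,\qquad {\sf E}Y=\frac{1+a}{1-a}\quad(a<1).
$$

Subscripts 1 and 2 refer to the children. In the rest of this section $a\le1/50$.

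### A. Typical clusters are frozen

Fix a depth $d$, and put $X=2Y$ at that depth. Moving towards the root, let $W=\max_iR_iX_i$ and

$$
X=\begin{cases}W,&\max_iR_i+6W<1,\\ 2Y,&\text{otherwise.}\end{cases}
$$

Note that $X\le2Y$ always.

With probability tending to one as $T\to0$, all vertices down to depth $d$ are actual links. By (3), their pieces then have nonzero charge with probability tending to one. Also $N\ln N=o(\ell)$. On this event each of these pieces obeys

$$
\Delta\ge e^{-t_u(1+2X_u)-o(\ell)},\qquad m_i\ge e^{-t_uX_u-o(\ell)}. \tag{15}
$$

Where $X$ was set equal to $2Y$, this follows from (11). At the other vertices, (15) for the children implies (12), and (13) then gives (15).

We now show that $X$ at the root tends to zero in probability as $d\to\infty$. Put $U=\min(1,X)^{1/2}$ and $\kappa=(1-R)^{-1/2}$. Both branches of the recursion satisfy

$$
U\le\sqrt6\,\kappa_1\kappa_2\sum_i\min(1,R_iX_i)^{1/2}.
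$$

Furthermore $Y\le(1+R_1Y_1)(1+R_2Y_2)$, and $X_i\le2Y_iU_i^2$ gives

$$
\min(1,R_iX_i)^{1/2}(1+R_iY_i)\le\tfrac52R_i^{1/2}U_iY_i .
$$

We also have ${\sf E}[R^{1/2}\kappa]\le\pi a$ and $\kappa\le1+R^{1/2}\kappa$. By independence,

$$
{\sf E}[UY]\le5\sqrt6\,\pi a\Big(1+\frac{2\pi a}{1-a}\Big){\sf E}[U_1Y_1]\le0.9\,{\sf E}[U_1Y_1].
$$

Thus ${\sf E}U\le0.9^d\,{\sf E}Y$ at the root. For large $d$, the inequality $R(1+2X)<1$ holds there with probability close to one. By (15), $\Delta/T$ then grows as a power of $1/T$, whereas $N$ is of order $\ell^a$.

For $|h|\le T$, the thermal weight outside the ground multiplet is at most $2^Ne^{N-\Delta/T}$. **With probability tending to one, a cluster therefore acts as a single spin $|Q|$.**

### B. Atypical clusters do not dominate

Rare clusters could still control the averages. To exclude this, we split a cluster only as far as necessary. Retain the root if $4RY>1$, and retain a child of a retained vertex if $4R_iY_i>1$.

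The retained links divide the cluster into blocks. A block whose parent has value $t$ has $\Sigma\le t/4$, and its bounding links are at least $t$. For an unsplit cluster we take $t=\ell'$.

For a retained vertex $u$, let $D$ be the sum of $(t_u/t_v)^{1/4}$ over $v=u$ and its retained descendants. Then

$$
D=1+\sum_i{\bf 1}(4R_iY_i>1)\,R_i^{-1/4}D_i .
$$

At fixed $Y\ge1$, the average of ${\bf 1}(4RY>1)R^{-1/2}(1+RY)$ over $R$ is at most $6aY$. Squaring the recursion gives

$$
{\sf E}[D^2Y]\le3\,{\sf E}Y+\frac{36a}{1-a}\,{\sf E}[D_1^2Y_1].
$$

The coefficient is below one. Truncation at finite depth and monotone convergence show that ${\sf E}[D^2Y]<\infty$.

Consequently the root variable $D_*=1+{\bf 1}(4RY>1)R^{-1/4}D$ has a finite second moment. It bounds the number of blocks, and every retained link is at least $\ell'/D_*^4$.

Call a cluster exceptional if $D_*>\ell^{1/8}$ or $N>\ell^{1/4}$. This has probability $O(\ell^{-1/4})$. Exceptional clusters therefore contribute only $O(\ell^{a-1/8})\to0$ to the averages of $pN^2$ and $N$.

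In any other cluster $t\ge\sqrt\ell$ for each block $B$, and (11) gives it a gap of at least $e^{-2t/3}$. Apply the Gibbs variational principle to the trial state in which $B$ is put in a ground state and the rest of the cluster is left unchanged. For $|h|\le T$ this gives

$$
\langle H_B-E_B\rangle\le3e^{-t}+2NT .
$$

Since $T\le e^{-5t/6}$, the block is excited with probability $O(Ne^{-t/6})$, which is smaller than any power of $1/\ell$. It follows that

$$
p\langle(S^z)^2\rangle\le D_*\;p\sum_B(|Q_B|+1)^2 .
$$

The blocks depend only on the links. By (3) and Minkowski's inequality, the factor after $D_*$ has a bounded fourth moment. Hence $p\langle(S^z)^2\rangle$ is uniformly integrable.

By subadditivity, the entropy of such a cluster is at most $D_*[\ln(N+1)+2]$. The cluster entropy divided by $\ln(1/p)$ is therefore uniformly integrable as well.

## V. Thermodynamic functions

### A. Reduction to independent clusters

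The cuts are small but nonzero, and there are infinitely many of them. To control them, write $H=-\sum_bK_be_b+{\rm const}$, with

$$
e_b=\tfrac14+\epsilon_i\epsilon_j{\bf S}_i\cdot{\bf S}_j .
$$

Each $e_b$ has nonnegative matrix elements in our basis, and $\|e_b\|\le1$.

Expand the Boltzmann operator in powers of the cut bonds. Its diagonal elements define a joint probability law for $\omega$ and for the numbers $k_b$ of times that each cut occurs. For any set of $r$ cuts, Duhamel's formula and Hölder's inequality for traces give

$$
{\rm Prob}(\text{all occur})\le\Big\langle\prod k_b\Big\rangle=\frac1Z\prod_b\Big(K_b\frac{\partial}{\partial K_b}\Big)Z\le\theta^r,\qquad\theta=e^{\ell-\ell'}.
$$

If neither cut bounding a cluster occurs, its spins have the Gibbs distribution of the isolated cluster. At $h=0$, spins separated by a cut that does not occur are uncorrelated, by spin reversal on one side. Summing the geometric series over pairs of clusters, we obtain

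$$
T\chi=\nu p\,{\sf E}\langle(S^z)^2\rangle_{\rm cl}+O(\theta/p),\qquad M=\nu p\,{\sf E}\langle S^z\rangle_{\rm cl}+O(\theta), \tag{16}
$$

where $\langle\cdot\rangle_{\rm cl}$ refers to an isolated cluster. The errors vanish faster than any power of $1/\ell$.

Removing the cuts changes the free energy per rung by at most $\nu pe^{-\ell'}$, at every temperature. By concavity, ${\cal S}(T)$ lies between the entropies of the decoupled system at $T/2$ and $2T$, up to $O(p\theta)$. The estimates of Section IV are unaffected by these factors of two.

### B. Lower bounds

For (A) we use the loop representation [13,14], obtained by expanding in all the $e_b$. World lines are exchanged at ferromagnetic bonds and turned back at antiferromagnetic ones. The quantity $\epsilon_iS_i^z$ is constant along each loop, and its sign is independent and uniform from loop to loop.

Let $q_\gamma$ be the charge of the sites that loop $\gamma$ visits at time zero. These charges are multiples of $1/2$ and add up to $Q$. At any temperature,

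$$
\langle(S^z)^2\rangle_{\rm cl}=\Big\langle\sum_\gamma q_\gamma^2\Big\rangle\ge\tfrac12|Q| .
$$

Equations (14) and (16) give $T\chi\ge[1-o(1)]\rho\bar S/2$, which is (4).

For (B), fix $z<1/2$ and keep only the clusters with $\Sigma\le z\ell$ and $N\le\ell^{(1+a)/2}$. By (11) they are frozen, so each contributes at least $[1-o(1)]Q^2/3$. The restriction on $N$ is negligible by (3). Therefore

$$
T\chi\ge[1-o(1)]\,\frac{\sigma^2}{3}\,p^2\sum_nn\,{\rm Prob}(\zeta_1+\dots+\zeta_{n-1}\le z\ell)-o(1).
$$

As a function of $z\ell$, the sum has Laplace–Stieltjes transform

$$
(1-{\sf E}e^{-\lambda\zeta})^{-2}\sim[\Gamma(1-a)(t_0\lambda)^a]^{-2}\qquad(\lambda\to0).
$$

By Karamata's Tauberian theorem, $p^2$ times the sum tends to $z^{2a}/[\Gamma(1-a)^2\Gamma(1+2a)]$. Letting $z\to1/2$ proves (5).

### C. Low-energy thermodynamics

For $a\le1/50$, Section IV allows us to replace each cluster by a free spin $|Q|$. Equations (14) and (16) give

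$$
T\chi\sim\tfrac13\rho\,{\sf E}\,|Q|(|Q|+1)\sim\tfrac23\rho\bar S^2=\tfrac13\sigma^2 ,
$$

$$
{\cal S}\sim\rho\,{\sf E}\ln(2|Q|+1)\sim\tfrac12\rho\ln(1/\rho).
$$

This is (6).

At fixed $y$ we have $h\ll T$, and the Brillouin function tends to the Langevin function:

$$
\frac M{\rho\bar S}\to\int_0^\infty ds\,s\,e^{-s}\Big(\coth ys-\frac1{ys}\Big).
$$

Expanding $\coth ys=1+2\sum_{k\ge1}e^{-2kys}$ gives (7) and completes the proof of (C).

### D. Comparison with earlier theories

In the fermion theory [1], $T\chi$ and ${\cal S}$ both count zero modes, and both vanish as $\ell^{-2}$. By (A), this susceptibility law fails in the connected ladder (1) whenever $a<4$.

The case $a=2$ is instructive. The density of clusters then has exactly the Dyson form $\ell^{-2}$, yet $\chi\ge{\rm const}/T\ln(1/T)$. The excess comes from the sublattice charge, which the free-fermion description does not retain.

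In regime (C), the decrease of the cluster density is exactly compensated by the growth of $\bar S^2$, as anticipated in [2,4]. The Curie constant does not depend on $J$, $J_\perp$, $a$, or the fraction of weak links. The magnetization becomes nonlinear at $h\sim T\ell^{-a/2}$, whereas for free fermions this happens at $h\sim T$.

## VI. Conclusions and discussion

We have established the Sigrist–Furusaki law for a class of infinite connected Heisenberg ladders at fixed disorder, together with their entropy and equation of state. For a wider class we have shown that the Curie constant cannot vanish.

The tail (2) is a real restriction. Exponentially decaying exchange between Poisson-distributed impurities leads instead to $p(t)=e^{-\alpha t}$, and we have not proved a Curie law in that case. For $\alpha<2/3$, the proof of (A) with $\ell'=\gamma\ell$ and $\gamma>2/(2-3\alpha)$ gives only $T\chi\ge T^{\alpha/(2-3\alpha)+o(1)}$.

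The value $1/50$ comes from our estimates, and we do not expect it to mark a transition. We have not shown that the entropy in (6) may be differentiated to give the specific heat. Finally, our results concern vacancies. They do not cover the site-adding impurities also considered in [1], which frustrate the ladder.
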